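\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Generalized hydrodynamics in an external potential]{On Lipschitz solutions of generalized hydrodynamics in an external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

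\begin{abstract}
We prove that the equation of generalized hydrodynamics for the one-dimensional Bose gas is globally well posed in any external potential with bounded second derivative, for instance a time dependent harmonic trap. Every state with finite mass and second moments which satisfies the Pauli bound gives rise to exactly one weak solution. This solution conserves the entropy, and it remains Lipschitz continuous if the initial occupation is, so that no shock forms. We use the notion of Lipschitz solution introduced by Bertucci, Lasry and Lions for mean field games, in coordinates where the Lipschitz constant is controlled by the total mass. For bounded forces, we also derive the equation, with a rate, from a classical Hamiltonian system of particles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
In this paper, we prove that the equation which describes a trapped one-dimensional Bose gas at large scales has exactly one global solution, and that this solution develops no shock. The unknown $f(t,x,\lambda)\geq 0$ is $2\pi$ times the density of particles with position $x$ and rapidity $\lambda$. It solves
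\be\label{ghd}
\partial_t f+\partial_x(vf)+F(t,x)\,\partial_\lambda f=0 \quad\text{in } (0,\infty)\times\R^2,
\ee
where $F=-\partial_xV$ is the force exerted by the trap. The effective velocity $v$ is determined at each point $(t,x)$ by
\be\label{veff}
rv=\lambda+K*(vf),\qquad r:=1+K*f,\qquad K(\lambda):=\frac{c}{\pi(c^2+\lambda^2)}.
\ee
Here $*$ is the convolution in $\lambda$ and $c>0$ is the coupling constant of the Lieb--Liniger model. The physical states are those whose \emph{occupation} $n:=f/r$ satisfies the Pauli bound $n\leq 1$.\\

Generalized hydrodynamics was introduced in \cite{CDY,BCDF} as the analogue of the Euler equations for integrable systems. The force term was added by Doyon and Yoshimura \cite{DY}. Cold atoms are held in traps, so it is with this term that the theory has been tested in the laboratory \cite{SBDD,Mal}. We refer to \cite{BD} for a review.\\

The velocity in \eqref{ghd} depends on $f(t,x,\cdot)$ without any averaging in $x$. We are thus facing a quasilinear system of conservation laws with a continuum of speeds. For such systems one usually expects that gradients blow up and that weak solutions are not unique. Moreover, the states of zero temperature, for which $n$ is an indicator function, are discontinuous from the start. Simulations nevertheless suggest that the shocks of ordinary hydrodynamics are absent \cite{DDKY}.\\

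The case $F=0$ is understood. A change of the space variable, known for hard rods \cite{BDS} and extended in \cite{DSY}, reduces the equation to free transport. H\"ubner and Doyon \cite{HD1,HD2} turned this into a fixed point problem in which $(t,x)$ is a parameter. They obtained global existence, uniqueness and the absence of shocks, under a strict contraction condition on the initial occupation. Theirs is the closest result to ours. It relies on the fact that the rapidities are constant in time. A non-uniform force breaks integrability and destroys this property, and trapped systems can behave chaotically \cite{CBM}. To the best of our knowledge, no global existence or uniqueness theorem was available for \eqref{ghd} in a trap, even for smooth data and a harmonic potential.\\

We settle this question for every force which is Lipschitz continuous in $x$, and every physical state with finite mass and second moments. There is a unique global weak solution, with no entropy condition, and it depends continuously on the data (Theorem \ref{thm:main}). Lipschitz and $C^\infty$ regularity persist for all times, and the boundary of a Fermi sea never touches itself (Theorem \ref{thm:reg}). No contraction condition is needed. For bounded forces, the solution is the limit of the classical particle system of \cite{DHY} (Theorem \ref{thm:part}).\\

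The method comes from the work of Bertucci, Lasry and Lions \cite{BLL} on master equations of mean field games. They freeze the vector field, solve the resulting linear equation by characteristics, and call Lipschitz solution a fixed point of this operation. The fixed point is found by a contraction in the uniform norm. It exists as long as a Lipschitz constant stays finite, and it attracts approximate solutions. This cannot be applied to \eqref{ghd} as it stands, since $v$ need not be continuous. Our observation is that it does apply in the coordinates of \cite{DSY,HD1}. The motion is no longer free there, but its vector field is Lipschitz continuous however rough $f$ is, with a bound which does not deteriorate in time.\\

Section \ref{sec:coord} studies the change of coordinates. Lipschitz solutions are constructed for bounded forces in Section \ref{sec:bounded} and for general ones in Section \ref{sec:lip}. Section \ref{sec:back} identifies them with the weak solutions of \eqref{ghd} and contains the main results. Section \ref{sec:part} deals with particles, and Section \ref{sec:com} lists what remains open.

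\section{The contracted coordinates}\label{sec:coord}
\subsection{Setting and notation}
We fix a total mass $\mass>0$. The force $F$ is a Borel function such that, for some $L>0$,
\be\label{hypF}
|F(t,0)|\leq L,\qquad |F(t,x)-F(t,y)|\leq L|x-y|\qquad\text{for all } t\geq0,\ x,y\in\R.
\ee
Unless stated otherwise, $C$ denotes a constant which depends only on $c$, $\mass$, $L$ and the time horizon $T$. We set $\sgn(0)=0$. If $\varphi$ is a function, we write $\varphi^{ab}:=\varphi(a)-\varphi(b)$.

The kernel $K$ is even and positive, with integral $1$. Its $k$-th convolution power is obtained by replacing $c$ with $kc$. Hence, if $0\leq p\in L^1(\R)$ and $\delta\geq0$, an iteration gives
\be\label{pauli}
p\leq\delta+K*p\quad\Longrightarrow\quad \delta+K*p\leq k\delta+\frac{\|p\|_{L^1}}{\pi ck}\quad\text{for all } k\geq1.
\ee
In particular, $p\leq K*p$ implies $p=0$.

Let $\cP$ be the set of nonnegative measures on $\R^2$ with mass $\mass$ and finite second moments. We endow it with the Wasserstein distance $W_2(\nu,\tilde\nu)$, which is the minimum of $\|Z-\tilde Z\|_{L^2(P)}$ over measure spaces $(\Omega,P)$ and maps $Z,\tilde Z$ with laws $\nu,\tilde\nu$. Identifying measures and densities, we set
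\[
\cA:=\{f\in\cP\cap L^1:\ f\leq 1+K*f\},\qquad \cB:=\{g\in\cP\cap L^1:\ g\leq1\}.
\]

Take $f\in\cA$. For almost every $x$, equation \eqref{veff} reads $v+\cL v=\lambda$, where
\[
\cL w(\lambda):=\int K(\lambda-\mu)\big(w(\lambda)-w(\mu)\big)f(x,\mu)\,d\mu
\]
is bounded, symmetric and nonnegative on $L^2(f(x,\lambda)d\lambda)$. So \eqref{veff} has a unique solution in this space, and
\be\label{vL2}
\int v^2f\,d\lambda\leq\int\lambda^2f\,d\lambda.
\ee
Thus the flux $vf$ is well defined and integrable.

\begin{Def}\label{def:weak}
A weak solution on $[0,T]$ is a curve $f\in C([0,T];\cA)$ which satisfies \eqref{ghd} in the sense of distributions.
\end{Def}
\begin{Rem}
Continuity for $W_2$ is not a restriction. By \eqref{vL2} and \cite[Theorem 8.3.1]{AGS}, it holds for every narrowly continuous solution with values in $\cA$ and bounded second moments.
\end{Rem}

\subsection{The change of variables}
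For $f\in\cA$, define
\be\label{defh}
h_f(x,\lambda):=x+\frac12\iint K(\lambda-\mu)\sgn(x-y)f(y,\mu)\,dy\,d\mu,\qquad H_f(x,\lambda):=(h_f(x,\lambda),\lambda).
\ee
The function $h_f$ is continuous. It is absolutely continuous in $x$ and smooth in $\lambda$, with
\be\label{proph}
\partial_xh_f=r\geq1,\qquad |h_f-x|+|\partial_\lambda h_f|\leq C.
\ee
Therefore $H_f$ is a homeomorphism of $\R^2$, and its inverse is $C$-Lipschitz. We denote the new variable by $q=h_f(x,\lambda)$. Since $dq=r\,dx$, the image of the measure $f$ by $H_f$ has the density
\be\label{defg}
g=n\circ H_f^{-1}\in\cB.
\ee

\begin{Prop}\label{prop:bij}
The map $f\mapsto g$ is a bijection from $\cA$ onto $\cB$.
\end{Prop}
\begin{proof}
Take $g\in\cB$, and set $m(\mu)=\int g(q,\mu)dq$ and $\Gamma(q,\mu)=\frac12\int\sgn(q-q')g(q',\mu)dq'$. Then $m\in L^1$, $|\Gamma|\leq m/2$, and $\Gamma$ is nondecreasing and $1$-Lipschitz in $q$. If $g$ comes from some $f$, then for each $x$ the function $h=h_f(x,\cdot)$ solves
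\be\label{fp}
h(\lambda)=x+\int K(\lambda-\mu)\,\Gamma(h(\mu),\mu)\,d\mu.
\ee
This is the fixed point equation of \cite{HD1,HD2}. Here it need not be a strict contraction.\\

\textbf{Step 1: Solving \eqref{fp}.} The right hand side preserves the order, and it lies between $x-\frac12K*m$ and $x+\frac12K*m$. Its iterates starting from the lower bound thus increase to a solution. Let $h,\tilde h$ be solutions associated with $x\leq\tilde x$. Then $p=(h-\tilde h)_+$ satisfies $p\leq K*m\in L^1$ and $p\leq K*p$, so $p=0$ by \eqref{pauli}. Hence the solution $h(x,\cdot)$ is unique and nondecreasing in $x$. Uniqueness shows that $f\mapsto g$ is injective.

By \eqref{fp}, $h(x,\lambda)-x$ is bounded, nondecreasing in $x$ and uniformly Lipschitz in $\lambda$. The one-sided limits $h(x\pm,\cdot)$ also solve \eqref{fp}, so $h$ is continuous. It follows that $H=(h,\lambda)$ is a homeomorphism.\\

\textbf{Step 2: No concentration.} Let $\nu\in\cP$ be the image of $g$ by $H^{-1}$. Its second marginal is $m$, so for each Borel set $I$ the measure $\nu(I\times\cdot)$ has a density $p_I\in L^1$. If $I=(x,\tilde x]$, then
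\[
p_I(\mu)=\Gamma(h(\tilde x,\mu),\mu)-\Gamma(h(x,\mu),\mu)\leq h(\tilde x,\mu)-h(x,\mu)=|I|+K*p_I(\mu).
\]
The bound $p_I\leq|I|+K*p_I$ is an inequality between two measures on $\R^2$, so it extends from intervals to all Borel sets $I$. If $|I|=0$, then $p_I=0$ by \eqref{pauli}. Thus the first marginal $\nu_1$ of $\nu$ is absolutely continuous. As $\nu\leq(dx+\|K\|_\infty\nu_1)\otimes d\lambda$, the measure $\nu$ has a density $f$, and the same inequality reads $f\leq1+K*f$. Finally $\Gamma(h(x,\mu),\mu)=\frac12\int\sgn(x-y)f(y,\mu)dy$, so \eqref{fp} says that $h=h_f$. Hence $g$ is the image of $f$.
\end{proof}

For $g\in\cB$, we denote by $f_g$ the corresponding element of $\cA$, and we write $H_{f_g}^{-1}(q,\lambda)=(X_g(q,\lambda),\lambda)$. Recall that $X_g$ is $C$-Lipschitz and that $|X_g(q,\lambda)-q|\leq C$.

\subsection{A comparison estimate}
Although \eqref{defh} involves a discontinuous kernel, $X_g$ depends in a Lipschitz way on $g$. The reason is that $\sgn$ is monotone and $K$ is positive. The argument is the usual one for completely accretive operators \cite{BC}.

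\begin{Lemma}\label{lem:comp}
Let $Z=(Q,\Lambda)$ and $\tilde Z=(\tilde Q,\tilde\Lambda)$ be maps on a measure space $(\Omega,P)$, with laws $g,\tilde g\in\cB$. Set $X=X_g(Z)$ and $\tilde X=X_{\tilde g}(\tilde Z)$. Then
\[
\|X-\tilde X\|_{L^2(P)}\leq C\|Z-\tilde Z\|_{L^2(P)},\qquad 
\|X-\tilde X\|_{L^\infty(P)}+\sup_{\R^2}|X_g-X_{\tilde g}|\leq C\|Z-\tilde Z\|_{L^\infty(P)}.
\]
\end{Lemma}
\begin{proof}
The law of $(X,\Lambda)$ is $f_g$, so that $Q(a)=X(a)+\frac12\int K(\Lambda^{ab})\sgn(X^{ab})P(db)$. The same holds with tildes. Introduce
\[
\hat Q(a):=\tilde X(a)+\frac12\int K(\Lambda^{ab})\sgn(\tilde X^{ab})P(db).
\]
For $p=2,\infty$, we have $\|Q-\hat Q\|_{L^p}\leq\theta_p:=(1+\mass\|K'\|_\infty)\|Z-\tilde Z\|_{L^p}$. Let $\beta$ be a nondecreasing function with at most linear growth, and let $u=\beta(X-\tilde X)$. Exchanging $a$ and $b$, we obtain
\be\label{accr}
\int u\,(Q-\hat Q)\,dP=\int u\,(X-\tilde X)\,dP+\frac14\iint K(\Lambda^{ab})\,u^{ab}\big(\sgn X^{ab}-\sgn\tilde X^{ab}\big)P(da)P(db).
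\ee
The last integrand is nonnegative, because $u^{ab}>0$ implies $X^{ab}>\tilde X^{ab}$. The choice $\beta(s)=s$ gives the first estimate. The choice $\beta=\mathbf 1_{(\theta_\infty,\infty)}$ gives $X-\tilde X\leq\theta_\infty$ almost everywhere. Consequently $\sgn(x+\theta_\infty-X)\geq\sgn(x-\tilde X)$, and for all $(x,\lambda)$
\[
h_{f_g}(x+\theta_\infty,\lambda)\geq h_{f_{\tilde g}}(x,\lambda)+\theta_\infty-\tfrac12\mass\|K'\|_\infty\|\Lambda-\tilde\Lambda\|_{L^\infty}\geq h_{f_{\tilde g}}(x,\lambda).
\]
This means that $X_g\leq X_{\tilde g}+\theta_\infty$. We conclude by symmetry.
\end{proof}

\begin{Cor}\label{cor:homeo}
The map $g\mapsto f_g$ is a homeomorphism, and $W_2(f_g,f_{\tilde g})\leq CW_2(g,\tilde g)$. The functions $h_f$ and $X_g$ depend continuously on $f$ and $g$ for the locally uniform convergence.
\end{Cor}
\begin{proof}
The inequality follows from Lemma \ref{lem:comp}. If $f_k\to f$ in $\cA$, then $h_{f_k}\to h_f$ pointwise, since the kernel in \eqref{defh} is bounded and is continuous outside a line. These functions are increasing in $x$ and uniformly Lipschitz in $\lambda$, and the limit is continuous. So the convergence is locally uniform, and the same holds for the inverses. As $|h_{f_k}-x|\leq C$, the images of $f_k$ by $H_{f_k}$ converge in $\cP$.
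\end{proof}

\section{The case of a bounded force}\label{sec:bounded}
\subsection{The notion of Lipschitz solution}
In this subsection we only assume \eqref{hypF}. We first compute the velocity of the characteristics in the new coordinates. Set
\[
E(t,x,y):=\tfrac12\sgn(x-y)\big(F(t,x)-F(t,y)\big).
\]
The jump of $\sgn$ is cancelled by the second factor: $E$ is $L/2$-Lipschitz in $x$ and in $y$. For $g\in\cB$, we define the vector field $B[t,g]=(B_1,B_2)$ by
\be\label{defB}
\begin{aligned}
B_1(q,\lambda)&:=\lambda+\iint K'(\lambda-\mu)\,E\big(t,X_g(q,\lambda),y\big)f_g(y,\mu)\,dy\,d\mu,\\
B_2(q,\lambda)&:=F\big(t,X_g(q,\lambda)\big).
\end{aligned}
\ee
With $f=f_g$, we can also write
\be\label{BJ}
B_1\circ H_f=\lambda-J+F\partial_\lambda h_f,\qquad J(t,x,\lambda):=\frac12\int\sgn(x-y)F(t,y)\,(K'*f)(y,\lambda)\,dy.
\ee

\begin{Lemma}\label{lem:chain}
Let $f\in C([0,T];\cA)$ solve $\partial_tf+\partial_x(wf)+F\partial_\lambda f=0$, where $\iint w^2f\,dx\,d\lambda$ is essentially bounded in $t$. Then $h(t,\cdot):=h_{f_t}$ belongs to $W^{1,1}_{loc}((0,T)\times\R^2)$, we have $\partial_th=-K*(wf)-J$, and almost everywhere
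\be\label{star}
\partial_th+w\,\partial_xh+F\partial_\lambda h=B_1\circ H_{f_t}+\big(rw-K*(wf)-\lambda\big).
\ee
\end{Lemma}
\begin{proof}
Denote by a subscript $\eps$ the mollification in $x$. As $(|w|+|F|)f$ is integrable, we may test the equation with $(y,\mu)\mapsto\frac12K(\lambda-\mu)\sgn_\eps(x-y)$, which is bounded with bounded gradient. This gives $\partial_th_\eps=-(K*(wf)+J)_\eps$. Let $\eps\to0$, and use \eqref{proph} and \eqref{BJ}.
\end{proof}

The last bracket in \eqref{star} vanishes when $w=v$. Formally, $H_{f_t}$ thus maps the characteristics of \eqref{ghd} to those of $B$. The effective velocity has disappeared, and the new field is regular.

\begin{Lemma}\label{lem:B}
The field $B[t,g]$ is divergence free. It is locally Lipschitz with at most linear growth, uniformly in $t$ and in $g$ in bounded subsets of $\cB$. If $F$ is bounded, then $B-(\lambda,0)$ is bounded and Lipschitz, with constants which depend only on $c$, $\mass$, $L$ and $\|F\|_\infty$.
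\end{Lemma}
\begin{proof}
The bounds follow from \eqref{defB}, since $X_g$, $K'$ and $E$ are Lipschitz, $K'$ is bounded and $|E|\leq\min(L|x-y|,\|F\|_\infty)$. Let $\psi\in C^\infty_c(\R^2)$ and $\zeta=\psi\circ H_f$. The function $\zeta$ has compact support, and it is absolutely continuous in $x$ and $C^1$ in $\lambda$. By \eqref{BJ} and $dq=r\,dx$,
\[
\iint B\cdot\nabla\psi\,dq\,d\lambda=\iint\big((\lambda-J)\partial_x\zeta+Fr\,\partial_\lambda\zeta\big)dx\,d\lambda=\iint\zeta\,(\partial_xJ-F\partial_\lambda r)\,dx\,d\lambda.
\]
This vanishes because $\partial_xJ=F\,K'*f=F\partial_\lambda r$.
\end{proof}

If $g\in C([0,T];\cB)$, then $B[t,g_t]$ is measurable in $t$ by Corollary \ref{cor:homeo}. By Lemma \ref{lem:B}, the equation
\be\label{ode}
\frac{d}{dt}Z_t(a)=B[t,g_t](Z_t(a)),\qquad Z_0(a)=a,
\ee
defines a flow of area preserving, locally bi-Lipschitz homeomorphisms of $\R^2$. Following \cite{BLL}, we use characteristics as the notion of solution of the linear transport equation, and we ask for a fixed point.

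\begin{Def}\label{def:lip}
A Lipschitz solution on $[0,T]$ is a curve $g\in C([0,T];\cB)$ such that $g_t=g_0\circ Z_t^{-1}$ for all $t$, where $Z$ is the flow of \eqref{ode}.
\end{Def}
\begin{Rem}
The word Lipschitz refers to the vector field. The function $g_t$ is merely measurable. When $F=0$ we have $B=(\lambda,0)$, and we recover the explicit solution of \cite{DSY,HD1}.
\end{Rem}

\subsection{Existence of Lipschitz solutions}
\begin{Prop}\label{prop:bounded}
Assume that $F$ is bounded. For all $g_0\in\cB$ and $T>0$, there is a Lipschitz solution on $[0,T]$ starting from $g_0$.
\end{Prop}
\begin{proof}
In this proof, $C$ also depends on $\|F\|_\infty$. Let $\cE$ be the set of continuous maps $Z:[0,T]\times\R^2\to\R^2$ such that $Z_t(q,\lambda)-(q+t\lambda,\lambda)$ is bounded and each $Z_t$ sends the Lebesgue measure to itself. This set is nonempty and complete for the uniform distance.\\

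\textbf{Step 1: The map $\Phi$.} For $Z\in\cE$, let $g_t$ be the image of $g_0$ by $Z_t$. Then $g_t\leq1$ and $g\in C([0,T];\cB)$. Let $\Phi(Z)$ be the flow of $B[t,g_t]$. By Lemma \ref{lem:B}, $\Phi(Z)\in\cE$.\\

\textbf{Step 2: A power of $\Phi$ is a contraction.} Take $Z,\tilde Z\in\cE$ and write $Z=(Q,\Lambda)$. The integral in \eqref{defB} is equal to
\[
\int K'(\lambda-\Lambda_t(b))\,E\big(t,X_{g_t}(q,\lambda),X_{g_t}(Z_t(b))\big)\,g_0(b)\,db.
\]
Lemma \ref{lem:comp} with $P=g_0$ therefore gives $\|B[t,g_t]-B[t,\tilde g_t]\|_\infty\leq C\|Z_t-\tilde Z_t\|_\infty$. Both fields are $C$-Lipschitz, so Gr\"onwall's lemma yields
\[
\|\Phi(Z)_t-\Phi(\tilde Z)_t\|_\infty\leq C\int_0^t\|Z_s-\tilde Z_s\|_\infty\,ds.
\]
Hence $\Phi^k$ has Lipschitz constant at most $(CT)^k/k!$, and $\Phi$ has a fixed point. The associated curve $g$ is a Lipschitz solution.
\end{proof}
\begin{Rem}
In \cite{BLL} the Lipschitz constant of the frozen field depends on that of the unknown, and this limits the time of existence. Here it depends on the unknown only through the mass.
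\end{Rem}

\section{The case of a Lipschitz force}\label{sec:lip}
In a harmonic trap, $\partial_\lambda B_1$ grows linearly in $q$. We show that this growth disappears after an integration by parts in time.

\begin{Theorem}\label{thm:lip}
Assume \eqref{hypF}, and take $g_0\in\cB$ and $T>0$.
\begin{itemize}
\item There is a unique Lipschitz solution $g$ on $[0,T]$ starting from $g_0$.
\item Its flow satisfies $|Z_t(a)|\leq C(1+|a|)$, and both $Z_t$ and $Z_t^{-1}$ are $C$-Lipschitz.
\item Two Lipschitz solutions satisfy $W_2(g_t,\tilde g_t)\leq CW_2(g_0,\tilde g_0)$.
\end{itemize}
\end{Theorem}
\begin{proof}
Given a Lipschitz solution, we write
\[
Z_t=(Q_t,\Lambda_t),\qquad X_t=X_{g_t}(Z_t),\qquad \xi_t=Q_0+\int_0^t\Lambda_s\,ds.
\]
We fix a smooth, odd, nondecreasing function $\chi$ which is equal to $\sgn$ outside $[-1,1]$.\\

\textbf{Step 1: $X_t$ stays close to $\xi_t$.} As $\dot\Lambda_t=F(t,X_t)$, the first equation of \eqref{ode} reads
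\[
\dot Q_t(a)=\Lambda_t(a)+\frac12\int\sgn(X_t^{ab})\,\frac{d}{dt}K(\Lambda_t^{ab})\,g_0(b)\,db.
\]
We split $\sgn(X^{ab}_t)$ into $\chi(\xi_t^{ab})$ and a remainder, and integrate the first part by parts. For every $a\in\R^2$, this gives
\be\label{ibp}
\begin{aligned}
Q_t(a)=\xi_t(a)&+\frac12\int\Big[\chi(\xi_s^{ab})K(\Lambda_s^{ab})\Big]_{s=0}^{s=t}\,g_0(b)\,db\\
&+\frac12\int_0^t\!\!\int R_F\big(s,X_s(a),X_s(b),\xi_s^{ab},\Lambda_s^{ab}\big)\,g_0(b)\,db\,ds,
\end{aligned}
\ee
where
\[
R_F(t,x,y,d,\mu):=\big(\sgn(x-y)-\chi(d)\big)\big(F(t,x)-F(t,y)\big)K'(\mu)-\chi'(d)\,\mu K(\mu).
\]
The first factor vanishes if $|x-y|>1+|x-y-d|$, since then $|d|>1$ and $d$ has the sign of $x-y$. The function $\mu K(\mu)$ is bounded and Lipschitz. Hence $|R_F|\leq C(1+|x-y-d|)$. Since $|X_t-Q_t|\leq C$, the function $\kappa_t=|X_t-\xi_t|$ satisfies
\[
\kappa_t(a)\leq C+C\int_0^t\Big(\kappa_s(a)+\int\kappa_s(b)g_0(b)\,db\Big)ds.
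\]
The quantity $\int\kappa_tg_0$ is bounded in $t$, because $B$ grows at most linearly. We apply Gr\"onwall's lemma first to it, and then to $\kappa_t(a)$. We find that $\kappa_t(a)\leq\kappa$ for all $t$ and $a$, where $\kappa$ depends only on $c,\mass,L,T$. Together with $\dot\xi=\Lambda$ and $|\dot\Lambda|\leq L(1+|X|)$, this yields
\be\label{growth}
|Z_t(a)|+|X_t(a)|\leq C(1+|a|).
\ee

The arguments of $R_F$ in \eqref{ibp} thus lie in the convex set $\{|x-y-d|\leq2\kappa\}$. On this set $R_F(t,\cdot)$ is $C$-Lipschitz. Indeed, the product of its first two factors is $2E(t,x,y)-\chi(d)(F(t,x)-F(t,y))$. This product is bounded by $C$ and is $2L$-Lipschitz in $x$ and in $y$. Its derivative in $d$ vanishes unless $|d|\leq1$, in which case $|x-y|\leq1+2\kappa$ and the derivative is bounded by $C$.\\

\textbf{Step 2: Stability.} Let $g$ and $\tilde g$ be Lipschitz solutions for two forces $F$ and $\tilde F$ which satisfy \eqref{hypF}. Choose a coupling $(\Omega,P)$ of $g_0$ and $\tilde g_0$. We regard all the trajectories as functions on $\Omega$, and $\|\cdot\|$ is the norm of $L^2(P)$. Set
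\[
D_t=\|\xi_t-\tilde\xi_t\|+\|\Lambda_t-\tilde\Lambda_t\|,\qquad \omega_t=\|(F-\tilde F)(t,\tilde X_t)\|.
\]
The equations for $\xi$ and $\Lambda$ give
\[
D_t\leq C\|Z_0-\tilde Z_0\|+C\int_0^t\big(D_s+\|X_s-\tilde X_s\|+\omega_s\big)ds.
\]
The same bound holds for $\|Q_t-\tilde Q_t\|$. To see this, subtract the two identities \eqref{ibp}. The boundary terms are controlled by $D_0+D_t$. For the integral terms, use the Lipschitz bound on $R_F$ and
\[
|R_F-R_{\tilde F}|\leq C\big(|(F-\tilde F)(t,x)|+|(F-\tilde F)(t,y)|\big).
\]
Now $\|X_s-\tilde X_s\|\leq C\|Z_s-\tilde Z_s\|$ by Lemma \ref{lem:comp}. Gr\"onwall's lemma then gives
\be\label{stab}
\sup_{t\leq T}\big(\|Z_t-\tilde Z_t\|+\|X_t-\tilde X_t\|\big)\leq C\|Z_0-\tilde Z_0\|+C\int_0^T\omega_s\,ds.
\ee
Taking $\tilde F=F$ and an optimal coupling, we obtain the third claim and the uniqueness.\\

\textbf{Step 3: Existence.} The forces $F_k=\max(-k,\min(F,k))$ satisfy \eqref{hypF}. Let $g^k$ be the solutions given by Proposition \ref{prop:bounded}. By \eqref{growth}, for $l\geq k$,
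\[
|(F_k-F_l)(t,X^l_t(a))|\leq C(1+|a|)\mathbf 1_{\{C(1+|a|)>k\}}.
\]
The right hand side tends to $0$ in $L^2(g_0)$. By \eqref{stab}, $(Z^k,X^k)$ converges in $C([0,T];L^2(g_0))$ to some $(Z,X)$. The law $g_t$ of $Z_t$ belongs to $\cB$ and is continuous in $t$. Moreover $X_t=X_{g_t}(Z_t)$ by Lemma \ref{lem:comp}. The integrands in the integral form of \eqref{ode} are dominated by $C(1+|a|+|b|)$, so we can pass to the limit along a subsequence. Thus $Z_\cdot(a)$ solves \eqref{ode} for $g_0$-almost every $a$, and $g$ is a Lipschitz solution.\\

\textbf{Step 4: The flow is bi-Lipschitz.} Subtract the identities \eqref{ibp} written for the same solution at two points $a$ and $\tilde a$. The computation of Step 2 applies pointwise, with the Lipschitz bound on $X_{g_t}$ in place of Lemma \ref{lem:comp}. It gives $|Z_t(a)-Z_t(\tilde a)|\leq C|a-\tilde a|$. Finally $\det DZ_t=1$ almost everywhere, and a $2\times2$ matrix with determinant $1$ has the same norm as its inverse. So the locally Lipschitz map $Z_t^{-1}$ is $C$-Lipschitz.
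\end{proof}

\section{Back to the original equation}\label{sec:back}
\subsection{Weak solutions are Lipschitz solutions}
To use $h_f$ as a test function, we need to multiply $f$ and $vf$. The Pauli bound provides the necessary integrability. The next lemma is proved in the appendix.

\begin{Lemma}\label{lem:int}
Let $f\in\cA$ and $e(x)=\int\lambda^2f(x,\lambda)d\lambda$. For almost every $x$,
\[
\|f(x,\cdot)\|_{L^2}\leq C\big(1+e(x)^{3/8}\big),\qquad \|vf(x,\cdot)\|_{L^2}\leq C\big(1+e(x)^{5/8}\big).
\]
\end{Lemma}

\begin{Prop}\label{prop:equiv}
Let $g\in C([0,T];\cB)$ and $f_t=f_{g_t}$. Then $f$ is a weak solution if and only if $g$ is a Lipschitz solution.
\end{Prop}
\begin{proof}
By Corollary \ref{cor:homeo}, $f\in C([0,T];\cA)$ and $h(t,x,\lambda)=h_{f_t}(x,\lambda)$ is continuous.\\

\textbf{Step 1: Assume that $f$ is a weak solution.} By \eqref{vL2}, Lemma \ref{lem:chain} applies with $w=v$. The mollification $h_\eps$ of $h$ in $x$ is Lipschitz in $(t,x,\lambda)$. For $\psi\in C_c^\infty((0,T)\times\R^2)$, the function $\psi(t,h_\eps,\lambda)$ is Lipschitz with compact support. As $f$ and $vf$ are integrable, it is an admissible test function in \eqref{ghd}. We get
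\[
\iiint f\Big[\partial_t\psi+F\partial_\lambda\psi+\partial_q\psi\,\big(v+v\,(K*f)_\eps-(K*(vf))_\eps-J_\eps+F\partial_\lambda h_\eps\big)\Big]dt\,dx\,d\lambda=0,
\]
where the derivatives of $\psi$ are evaluated at $(t,h_\eps,\lambda)$. By Lemma \ref{lem:int},
\[
f\in L^{8/3}\big((0,T)\times I;L^2(d\lambda)\big),\qquad vf\in L^{8/5}\big((0,T)\times I;L^2(d\lambda)\big)
\]
for every bounded interval $I$. These exponents are conjugate, and $K*$ is bounded on $L^2(d\lambda)$. Therefore $vf\,(K*f)_\eps$ and $f\,(K*(vf))_\eps$ converge in $L^1_{loc}$ to $vf\,K*f$ and $f\,K*(vf)$. The other terms converge by dominated convergence. Using \eqref{veff} and \eqref{BJ}, and changing variables, we obtain
\[
\iiint g\,\big(\partial_t\psi+B[t,g_t]\cdot\nabla\psi\big)\,dt\,dq\,d\lambda=0.
\]
A narrowly continuous solution of the continuity equation, for a field which is locally Lipschitz and integrable against the solution, is the image of its initial value by the flow \cite[Proposition 8.1.8]{AGS}. So $g$ is a Lipschitz solution.\\

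\textbf{Step 2: Assume that $g$ is a Lipschitz solution.} We keep the notation of Section \ref{sec:lip}. The curve $t\mapsto Z_t$ is Lipschitz in $L^2(g_0)$. By Lemma \ref{lem:comp}, so is $t\mapsto X_t$. Hence the continuous function $t\mapsto X_t(a)$ is absolutely continuous for $g_0$-almost every $a$, and $\dot X\in L^\infty(0,T;L^2(g_0))$. As $(t,a)\mapsto(t,X_t(a),\Lambda_t(a))$ is a homeomorphism, we can write $\dot X_t=w(t,X_t,\Lambda_t)$ for a Borel function $w$. The law of $(X_t,\Lambda_t)$ is $f_t$, so $f$ and $w$ satisfy the assumptions of Lemma \ref{lem:chain}. It remains to prove that $w=v$.

A function in $W^{1,1}$ coincides, together with its gradient, with a $C^1$ function outside a set of arbitrarily small measure \cite[Section 6.6]{EG}. So there are $C^1$ functions $h^k$ such that the sets $\{h=h^k,\ \nabla h=\nabla h^k\}$ cover $(0,T)\times\R^2$ up to a null set. For $g_0$-almost every $a$, the two functions
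\[
t\mapsto Q_t(a)=h(t,X_t(a),\Lambda_t(a))\qquad\text{and}\qquad t\mapsto h^k(t,X_t(a),\Lambda_t(a))
\]
are absolutely continuous. Their derivatives thus agree at almost every time at which they coincide. Since $f_t$ does not charge null sets, we deduce that, $dt\otimes g_0$-almost everywhere,
\[
\dot Q_t=\big(\partial_th+w\,\partial_xh+F\partial_\lambda h\big)(t,X_t,\Lambda_t).
\]
On the other hand $\dot Q_t=B_1(Z_t)$. By \eqref{star}, $rw-K*(wf)=\lambda$ holds $f$-almost everywhere. For almost every $(t,x)$ we have $w(t,x,\cdot)\in L^2(f(t,x,\lambda)d\lambda)$, and $v$ is the only solution in this space.
\end{proof}

\subsection{The main result}
\begin{Theorem}\label{thm:main}
Assume \eqref{hypF} and take $f_0\in\cA$.
\begin{itemize}
\item There exists a unique weak solution $f$ of \eqref{ghd} on $[0,\infty)$ starting from $f_0$.
\item There are homeomorphisms $S_t$ of $\R^2$ such that $n_t=n_0\circ S_t^{-1}$. For every Borel function $\beta\geq0$, the quantity $\iint\beta(n_t)\,r_t\,dx\,d\lambda$ does not depend on $t$.
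\item The map $f_0\mapsto f$ is continuous from $\cA$ to $C([0,T];\cA)$. More precisely, if $g_0$ and $\tilde g_0$ are associated with $f_0$ and $\tilde f_0$ by \eqref{defg}, then
\[
\sup_{t\leq T}W_2(f_t,\tilde f_t)\leq CW_2(g_0,\tilde g_0).
\]
\end{itemize}
\end{Theorem}
\begin{proof}
The first and third claims follow from Theorem \ref{thm:lip}, Proposition \ref{prop:equiv} and Corollary \ref{cor:homeo}. For the second one, set
\be\label{defS}
S_t:=H_{f_t}^{-1}\circ Z_t\circ H_{f_0}.
\ee
Then $n_t=n_0\circ S_t^{-1}$ by \eqref{defg}. Moreover $\iint\beta(n_t)r_t\,dx\,d\lambda=\iint\beta(g_t)\,dq\,d\lambda$, and $Z_t$ preserves the area.
\end{proof}
\begin{Rem}
The choice $\beta(n)=-n\log n-(1-n)\log(1-n)$ gives the Yang--Yang entropy, up to a factor $2\pi$. Thus no weak solution produces entropy in finite time, although the trap breaks integrability.
\end{Rem}

\subsection{Absence of shocks}
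\begin{Theorem}\label{thm:reg}
Let $f$ be the solution given by Theorem \ref{thm:main}. The following statements hold uniformly in $t\in[0,T]$, for every $T$.
\begin{itemize}
\item If $n_0\leq\theta<1$ outside a bounded set, then $f_t$ is bounded and $S_t$ is bi-Lipschitz.
\item If $n_0$ is Lipschitz, then $n_t$ and $f_t$ are Lipschitz.
\item If $f_0\in C_c^\infty$, and $F$ is smooth in $x$ with locally bounded derivatives, then $f_t\in C_c^\infty$.
\end{itemize}
\end{Theorem}
\begin{proof}
\textit{First claim.} By \eqref{growth}, there is $R$ such that $n_t\leq\theta$ for $|\lambda|\geq R$ and $t\leq T$. Therefore
\be\label{sub}
K*n_t\leq\theta':=\theta+(1-\theta)\int_{-R}^RK<1.
\ee
For almost every $x$, the function $r_t(x,\cdot)$ is bounded and solves $r_t=1+K*(n_tr_t)$. Hence $f_t\leq r_t\leq(1-\theta')^{-1}$. By \eqref{proph}, $H_{f_t}$ is bi-Lipschitz, and so is $S_t$ by \eqref{defS} and Theorem \ref{thm:lip}.\\

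\textit{Second claim.} The function $n_0\leq f_0$ is Lipschitz and integrable, so it tends to $0$ at infinity. The first claim applies, and $n_t=n_0\circ S_t^{-1}$ is Lipschitz. Subtracting the equations $r_t=1+K*(n_tr_t)$ at two points and using \eqref{sub}, we see that $r_t$ is Lipschitz in $x$. Also $\partial_\lambda r_t=K'*f_t$ is bounded. Hence $f_t=n_tr_t$ is Lipschitz.\\

\textit{Third claim.} We have $g_0\in C_c^\infty$, and the supports of the $g_t$ lie in a fixed ball. Assume that $g_t$ is bounded in $C^k$, which is true for $k=0$. Then the function $\Gamma$ in \eqref{fp} is $C^{k+1}$ in $q$. So $h\mapsto K*\Gamma(h(\cdot),\cdot)$ is of class $C^{k+1}$ from $C_b(\R)$ to $C_b^j(\R)$, for every $j$. As in \eqref{sub}, its differential has norm at most $\theta'<1$ on $C_b(\R)$. By the implicit function theorem, $h_{f_t}$, $\partial_\lambda h_{f_t}$ and $X_{g_t}$ are bounded in $C^{k+1}_{loc}$, and $f_t$ is bounded in $C^k$. By \eqref{BJ}, $J$ and $B$ are bounded in $C^{k+1}_{loc}$. The same then holds for $Z_t^{-1}$, so $g_t$ is bounded in $C^{k+1}$. We conclude by induction.
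\end{proof}
\begin{Rem}
The first claim covers zero temperature. If $n_0$ is the indicator function of a bounded set $D$, then $n_t$ is that of $S_t(D)$. If the Fermi contour $\partial D$ is a simple rectifiable curve, it remains one for all times.
\end{Rem}

\section{A strong-weak estimate for particles}\label{sec:part}
Lipschitz solutions also attract objects which solve the equation only approximately. We illustrate this with the classical integrable system of Doyon, H\"ubner and Yoshimura \cite{DHY}, whose link with generalized hydrodynamics is derived by physical arguments in \cite{DHY,DH}. The proof follows the scheme of Dobrushin \cite{Dob}.

Take $N\geq1$, $\eps\in(0,1]$ and $\alpha=\mass/N$, and let $\chi$ be as in Section \ref{sec:lip}. The canonical variables are $(q_i,\lambda_i)_{i\leq N}$. The positions $x_i$ are defined by
\be\label{bethe}
q_i=x_i+\frac\alpha2\sum_jK(\lambda_i-\lambda_j)\,\chi\Big(\frac{x_i-x_j}{\eps}\Big).
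\ee
As noted in \cite{DHY}, the right hand side is the gradient in $x$ of a uniformly convex function. So $x$ is a smooth function of $(q,\lambda)$. The particles follow the flow of the Hamiltonian $\sum_i\big(\frac12\lambda_i^2+V(t,x_i)\big)$. The Euler scaling of a fixed microscopic model corresponds to $\eps=1/N$.

\begin{Theorem}\label{thm:part}
Assume that $F=-\partial_xV$ is bounded and satisfies \eqref{hypF}. Let $f$ be a weak solution, and let $g_0$ be associated with $f_0$ by \eqref{defg}. For every initial configuration and every $t\leq T$,
\[
W_2\Big(\alpha\sum_i\delta_{(x_i(t),\lambda_i(t))},f_t\Big)\leq C\,W_2\Big(\alpha\sum_i\delta_{(q_i(0),\lambda_i(0))},g_0\Big)+C\sqrt\eps,
\]
where $C$ depends only on $c,\mass,L,T,\chi$ and $\|F\|_\infty$.
\end{Theorem}
\begin{proof}
\textbf{Step 1: The equations of motion.} The Jacobian matrix of \eqref{bethe} in $x$ is $I+\cL_N$, where
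\[
(\cL_Nw)_i=\frac{\alpha}{2\eps}\sum_jK(\lambda_i-\lambda_j)\,\chi'\Big(\frac{x_i-x_j}\eps\Big)(w_i-w_j).
\]
The matrix $\cL_N$ is symmetric and nonnegative. Set $\mathbf F=(F(t,x_i))_i$ and $G=(I+\cL_N)^{-1}\mathbf F$. Differentiating \eqref{bethe}, we find that Hamilton's equations read
\[
\dot\lambda_i=G_i,\qquad \dot q_i=\lambda_i+\frac\alpha2\sum_jK'(\lambda_i-\lambda_j)\,\chi\Big(\frac{x_i-x_j}\eps\Big)(G_i-G_j).
\]
Their solution is global since $|G|\leq|\mathbf F|$. Because $s^2/(1+s)^2\leq s$ for $s\geq0$,
\[
\alpha|G-\mathbf F|^2\leq\alpha\langle\mathbf F,\cL_N\mathbf F\rangle=\frac{\alpha^2}{4\eps}\sum_{i,j}K(\lambda_i-\lambda_j)\,\chi'\Big(\frac{x_i-x_j}\eps\Big)(\mathbf F_i-\mathbf F_j)^2\leq C\eps.
\]
Replacing $\chi(\cdot/\eps)$ with $\sgn$ in front of $\mathbf F_i-\mathbf F_j$ produces an error of at most $2L\eps$.

Choose an optimal coupling $(\Omega,P)$ of the two initial measures. Regard the particle variables as functions $\tilde Z=(\tilde Q,\tilde\Lambda)$ and $\tilde X$ on $\Omega$. We have shown that, up to an error bounded by $C\sqrt\eps$ in $L^2(P)$,
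\[
\frac{d}{dt}\tilde Z_t(a)=\Big(\tilde\Lambda_t(a)+\int K'(\tilde\Lambda_t^{ab})E\big(t,\tilde X_t(a),\tilde X_t(b)\big)P(db),\ F\big(t,\tilde X_t(a)\big)\Big).
\]
The trajectories $(Z,X)$ of the Lipschitz solution satisfy the same identity exactly.\\

\textbf{Step 2: Comparison.} Repeat the computation \eqref{accr} with $\beta(s)=s$ and with $\chi(\tilde X^{ab}/\eps)$ in place of $\sgn\tilde X^{ab}$. The product $(d-\tilde d)(\sgn d-\chi(\tilde d/\eps))$ is nonnegative unless $|d|,|\tilde d|<\eps$, in which case it is at least $-4\eps$. Hence
\[
\|X_t-\tilde X_t\|_{L^2(P)}\leq C\|Z_t-\tilde Z_t\|_{L^2(P)}+C\sqrt\eps.
\]
As $F$ is bounded, $K'(\mu)E(t,x,y)$ is Lipschitz in $(\mu,x,y)$. The result now follows from Step 1 and Gr\"onwall's lemma.
\end{proof}

\section{Comments and open questions}\label{sec:com}
\subsection{The scope of the assumptions}
Our estimates depend on the total mass. States of infinite mass, which are allowed in \cite{HD2} when $F=0$, are therefore not covered, and neither are the more general kernels of that paper. We also need $\partial_x^2V$ to be bounded. For a quartic trap and compactly supported data, truncating the force gives a solution as long as the support stays bounded, but we have not proved that it does for all times.

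\subsection{Other inhomogeneities}
The regularity of $B$ rests on the fact that two particles at the same place feel the same force, which cancels the jump in $E$. This fails for fields coupled to higher conserved charges \cite{DY}, and for a coupling constant which varies in space or time \cite{BAC}. We do not know whether shocks can form in these cases.

\subsection{The quantum dynamics}
Theorem \ref{thm:part} concerns a classical system, and we do not derive \eqref{ghd} from the Schr\"odinger equation. By Theorem \ref{thm:main}, a derivation by compactness would only have to produce a solution in the sense of Definition \ref{def:weak}. No regularity or entropy condition would be needed to identify the limit.

\appendix
\section{Proof of Lemma \ref{lem:int}}
Fix $x$ such that $\rho=\int f(x,\lambda)d\lambda$ and $e=e(x)$ are finite and $f(x,\cdot)\leq1+K*f(x,\cdot)$. Applying \eqref{pauli} with $\delta=1$ and $k=\lfloor\sqrt\rho\rfloor+1$, we get $f(x,\cdot)\leq C_0(1+\sqrt\rho)$, where $C_0$ depends only on $c$. Hence, for every $R>0$,
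\[
\rho\leq2RC_0(1+\sqrt\rho)+\frac{e}{R^2}.
\]
If $\rho\geq1$, the choice $R=\sqrt\rho/(8C_0)$ gives $\rho^2\leq128\,C_0^2\,e$. In all cases we therefore have $\rho\leq C(1+e^{1/2})$ and $\|f(x,\cdot)\|_\infty\leq C(1+e^{1/4})$. Using \eqref{vL2}, we conclude that
\[
\int f^2d\lambda\leq\|f(x,\cdot)\|_\infty\,\rho\leq C(1+e^{3/4}),\qquad \int(vf)^2d\lambda\leq\|f(x,\cdot)\|_\infty\,e\leq C(1+e^{5/4}).
\]

\end{document}
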